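# Asymptotics of Solutions to the Modified and Derivative Nonlinear Schrödinger Equations: Solitons and Radiation on a Slowly Varying Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** By combining WKB analysis of the Kaup–Newell Lax pair with the $\bar\partial$ form of the Riemann–Hilbert method, explicit asymptotics as $t\to\pm\infty$ are obtained for the derivative nonlinear Schrödinger equation, $i\partial_tq+\partial_x^2q-i\partial_x(|q|^2q)=0$, and for the modified nonlinear Schrödinger equation. The initial datum is any smooth bounded function with $x^nq_0^{(n)}(x)\to0$ for $n\ge1$. It may have infinite mass, may decay arbitrarily slowly, and need not have limits at infinity. The formula holds away from the rays of spectral singularities and outside a cone, which shrinks to a single ray for decaying data. It gives the background, solitons of any multiplicity, the radiation and their interactions, with error $O(|t|^{-1}\ln|t|)$. As an application, a soliton running over a tail $x^{-\delta}$ is shown to have a bounded phase shift exactly when $\delta>1/2$, and a bounded position shift exactly when $\delta>1/4$.

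## 1. Introduction

Ultrashort pulses in an optical fiber with self-steepening are described by the modified nonlinear Schrödinger equation (MNLSE),
$$i\partial_tu+\tfrac12\partial_x^2u+|u|^2u+is\,\partial_x(|u|^2u)=0,\qquad s>0.\tag{1}$$
A change of variables reduces it to the integrable [2] derivative nonlinear Schrödinger equation (DNLSE),
$$i\partial_tq+\partial_x^2q-i\partial_x(|q|^2q)=0 .\tag{2}$$
A pulse may travel over a pedestal much longer than itself. The effect of the pedestal then accumulates along the whole path, so it matters even when the pedestal is weak.

Kitaev and Vartanian [1] treated generic Schwartz data, with no spectral singularities and finitely many simple eigenvalues of distinct velocities. Away from $x/t=0$ they found the soliton, the $O(t^{-1/2})$ radiation and the interaction term for Eq. (2), with error $O(t^{-1}\ln^2t)$, and deduced finite position and phase shifts. Higher terms without solitons are given in [3]. Liu, Perry and Sulem [4], and then Jenkins, Liu, Perry and Sulem [5], treated generic data in $H^{2,2}$ with error $O(t^{-3/4})$. Global existence is known without genericity [6] and down to $L^2$ [7].

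Asymptotics are also known for data converging rapidly to constants [8] and, for a gauge-equivalent equation, to plane waves [9]. Local theories for general non-decaying data appear in [10]. Soliton motion over a large-scale background has been studied formally by Kamchatnov and Shaykin [11].

All of these asymptotic theorems require the datum to approach an exact background at an integrable rate. That requirement is removed here. The main result, Theorem 2.2, covers tails such as $x^{-\delta}$ for every $\delta>0$, $1/\ln x$ and $2+\sin\ln\ln x$, chosen independently at the two ends of the line. Its only spectral hypothesis concerns one real point, and holds automatically on one side of the cone. For Schwartz data it gives the terms of [1] with error $O(t^{-1}\ln t)$. In general the shifts are unbounded, and a soliton need not have an asymptotic velocity.

The proof uses nonlinear steepest descent [13] in its $\bar\partial$ form [14]. For the present data the spectrum near a real interval can be very irregular, and no scattering data are used there. They are replaced by an entire fundamental solution, as in the work of Zhou and of Bilman and Miller [15]. The main step is to compare this solution with that of an auxiliary solution of Eq. (2), whose datum is the tail of $q_0$ beyond a point proportional to $t$. The auxiliary Lax pair can be integrated along a straight characteristic up to $O(1/t)$. For the KdV equation, one-sided scattering and tails cut at a distance proportional to $t$ are used in [12].

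Sec. 2 states the results. Sec. 3 constructs the Jost solutions and proves global existence, and Sec. 4 analyzes the background. A model $\bar\partial$ problem is derived in Sec. 5 and solved asymptotically in Sec. 6. Sec. 7 treats $t\to-\infty$.

## 2. The Lax Pair and Summary of Results

The reflection $x\to-x$ changes the sign of the nonlinearity in Eq. (2). It therefore suffices to study, for $x/t>0$,
$$\partial_tq=i\partial_x^2q+\varepsilon\,\partial_x(|q|^2q),\qquad\varepsilon=\pm1.\tag{3}$$

**Notational Conventions**

1. $\sigma_3=\mathrm{diag}(1,-1)$; $\sigma_+$ and $\sigma_-$ are the matrix units in positions $(1,2)$ and $(2,1)$; $e_1,e_2$ is the standard basis. "West" and "east" refer to the $z$-plane.
2. $\mathcal V$ is the class of smooth bounded functions with $x^nq^{(n)}(x)\to0$ as $|x|\to\infty$ for all $n\ge1$. It is contained in the class $\mathcal Z$ of bounded functions with $q',\,xq''\in H^\infty:=\bigcap_mH^m(\mathbb R)$.
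3. $S=\sigma_++\varepsilon z\sigma_-$ and $M^*(z)=S\,\overline{M(\bar z)}\,S^{-1}$. A matrix with $M^*=M$ is called *symmetric*.
4. $\rho_q=\varepsilon|q|^2$, $J_q=\varepsilon\,\mathrm{Im}(\bar qq_x)$, and $k_q=z\sqrt{1-\rho_q/z}$. Roots and powers are principal.
5. $\mathbf e(q)=(1,\frac{i\varepsilon}2\bar q)^T$. The letters $c,C$ denote varying positive constants.

Eq. (3) is the compatibility condition of $\psi_x=U_q\psi$, $\psi_t=V_q\psi$, where
$$U_q=\begin{pmatrix}-iz&q\\ \varepsilon z\bar q&iz\end{pmatrix},\qquad V_q=(2z+\rho_q)U_q+iq_x\sigma_+-i\varepsilon z\bar q_x\sigma_- .$$
Let $\Phi(x,t;z)$ be the transfer matrix from $(0,0)$ to $(x,t)$, and put
$$G_q=\sqrt{\frac{z+k_q}{2k_q}}\begin{pmatrix}1&\frac{-iq}{z+k_q}\\[2pt] \frac{i\varepsilon z\bar q}{z+k_q}&1\end{pmatrix},\qquad K_q=k_q+\frac{zJ_q}{2k_q(z+k_q)} .$$

**Proposition 2.1.** *Transfer matrices are entire, symmetric and unimodular, and fix $e_1$ at $z=0$. The matrix $G_q$ is symmetric and unimodular, $U_qG_q=-ik_qG_q\sigma_3$, $G_q(\infty)e_1=\mathbf e(q)$, and*
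$$(G_q^{-1}dG_q)_{22}=-\frac{i\varepsilon z\,\mathrm{Im}(\bar q\,dq)}{2k_q(z+k_q)},\qquad(G_q^{-1}V_qG_q)_{22}=i(2z+\rho_q)k_q+\frac{izJ_q}{k_q}.\tag{4}$$

*Proof.* $U_q$ and $V_q$ are symmetric and traceless, and annihilate $e_1$ at $z=0$. The rest is matrix multiplication, using $(z-k_q)(z+k_q)=z\rho_q$. ∎

**Proposition 2.2.** *For real $\rho$ let $k=z\sqrt{1-\rho/z}$ and*
$$v(z,\rho)=-4\,\mathrm{Re}\,z+\rho\,\frac{|z|-|z-\rho|}{|z|+|z-\rho|}.$$
*If $\mathrm{Im}\,z>0$, then $\mathrm{Im}\,k\ge\mathrm{Im}\,z$, $\ \mathrm{Im}[(2z+\rho)k]=-v\,\mathrm{Im}\,k$, and $\partial v/\partial\,\mathrm{Re}\,z\le-2$.*

*Proof.* Put $l=|z|+|z-\rho|$. Elliptic coordinates with foci $0,\rho$ give $(\mathrm{Im}\,z/\mathrm{Im}\,k)^2=1-\rho^2/l^2$. Also $2\,\mathrm{Re}\,k\,\mathrm{Im}\,k=(2\,\mathrm{Re}\,z-\rho)\,\mathrm{Im}\,z$. Hence
$$-\frac{\mathrm{Im}[(2z+\rho)k]}{\mathrm{Im}\,k}=-2\rho-(2\,\mathrm{Re}\,z-\rho)\Big(2-\frac{\rho^2}{l^2}\Big)=v.$$
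The last bracket is at least 1 and does not decrease with $|2\,\mathrm{Re}\,z-\rho|$. ∎

Fix $q_0\in\mathcal V$. Let $A=\limsup_{|x|\to\infty}|q_0|^2$, and let $\mathcal I$ be the closed interval between $0$ and $\varepsilon A$. Fix a level $\rho_*\in\mathcal I$ and a velocity $\xi_*$ with
$$\xi_*>0\ \text{ if }\varepsilon=1,\qquad\xi_*>4A\ \text{ if }\varepsilon=-1 .$$
By Proposition 2.2, the set $\Sigma=\{\mathrm{Im}\,z\ge0:v(z,\rho_*)=\xi_*\}$ is a graph $\mathrm{Re}\,z=\gamma(\mathrm{Im}\,z)$. Since $v\le-4z$ on the real axis west of $\mathcal I$, its foot satisfies $z_*:=\gamma(0)\le-\xi_*/4<\min\mathcal I$. The function $\gamma$ is smooth, even and Lipschitz.

Let $Q_l$ be the rectangle $\{\mathrm{dist}(\mathrm{Re}\,z,\mathcal I)<l\epsilon_0,\ |\mathrm{Im}\,z|<l\epsilon_0\}$, with $\epsilon_0$ so small that $\overline{Q_4}$ misses $\Sigma$. Put $\Omega=\{\mathrm{Im}\,z\ge0\}\setminus Q_2$. Choose $X$ so that $\rho_{q_0}(x)$ is within $\epsilon_0/2$ of $\mathcal I$ for $|x|\ge X$. Define $\vartheta(x;z)$ by $\vartheta(0;z)=0$ and
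$$\vartheta_x=z-\tfrac12\rho_{q_0}\quad(|x|<X),\qquad\vartheta_x=K_{q_0}\quad(|x|\ge X).$$

**Lemma 2.1.** *For $z\in\Omega$ the equation $\psi_x=U_{q_0}\psi$ has solutions*
$$\psi_-=(G_{q_0}e_1+O(x^{-1}))e^{-i\vartheta}\ \ (x\to-\infty),\qquad\psi_+=(G_{q_0}e_2+O(x^{-1}))e^{i\vartheta}\ \ (x\to+\infty),$$
*holomorphic inside $\Omega$ and $C^1$ up to its boundary. The function $a=\det(\psi_-,\psi_+)$ has bounded derivative, and $a=1+O(z^{-1})$. For real $z$ put $\psi_\pm^\sharp=S^{\pm1}\overline{\psi_\pm}$. Then $(\psi_+^\sharp,\psi_+)$ and $(\psi_-,\psi_-^\sharp)$ are symmetric and unimodular, and*
$$\psi_-=a\psi_+^\sharp+b\psi_+,\qquad|a|^2-\frac{|b|^2}{\varepsilon z}=1,\qquad|b|+|b'|=O(z^{-4}).\tag{5}$$

The proof is in Sec. 3. The only spectral hypothesis is
$$a(z_*)\ne0.\tag{H}$$
By Eq. (5) it always holds if $\varepsilon=-1$. If $\varepsilon=1$ it excludes a relatively closed null set of values $z_*<0$.

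Under (H), $a$ has finitely many zeros $z_1,\dots,z_N$ on $\Sigma$, possibly none. Let $n_j$ be their multiplicities and $n=\sum n_j$. Since $\psi_+\neq0$, there are norming polynomials $b_j(z)$ with $\psi_--b_j\psi_+=O((z-z_j)^{n_j})$.

Solitons are added by a Darboux transformation (compare [17]), which is needed in a uniform form. Call $\mathcal K=(\mathcal K_1,\dots,\mathcal K_N)$ *admissible* if each $\mathcal K_j$ is an $n_j$-dimensional subspace of $(\mathbb C[z]/(z-z_j)^{n_j})^2$ that is invariant under multiplication by $z$.

**Lemma 2.2.** *For each admissible $\mathcal K$ there is exactly one matrix*
$$D[\mathcal K]=\begin{pmatrix}1+zf(z)&g(z)\\ \varepsilon z\,\overline{g(\bar z)}&1+z\,\overline{f(\bar z)}\end{pmatrix},\tag{6}$$
*with polynomials $f,g$ of degree less than $n$, that annihilates every $\mathcal K_j$. Its coefficients are bounded and Lipschitz in $\mathcal K$, and $\det D=\prod_j[(1-z/z_j)(1-z/\bar z_j)]^{n_j}$.*

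*Proof.* By invariance, $D\mathcal K_j=0$ is equivalent to the vanishing of the coefficient of $(z-z_j)^{n_j-1}$ in $D\varphi$ for all $\varphi\in\mathcal K_j$. This gives $4n$ real linear equations in $4n$ real unknowns. They make sense for arbitrary subspaces and depend smoothly on them.

By the Smith normal form, the determinant of a matrix annihilating $\mathcal K_j$ vanishes to order at least $n_j$ at $z_j$. For a solution of the homogeneous system, the determinant is a real polynomial of degree at most $2n$ that also vanishes at $0$. It is therefore zero. On the half-line $\varepsilon z<0$ it equals $z^2|f|^2+|z||g|^2$, so $f=g=0$.

The system is thus nonsingular on the compact set of admissible $\mathcal K$, which gives existence, uniqueness and the bounds. Counting zeros gives $\det D$. ∎

Let $f_*,g_*$ be the coefficients of $z^{n-1}$ in $f,g$, so that $|f_*|=\prod|z_j|^{-n_j}$. The matrix $\lim_{z\to\infty}z^{-n}D$ maps $\mathbf e(q)$ to a multiple of $\mathbf e(\mathcal D(q;\mathcal K))$, where
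$$\mathcal D(q;\mathcal K)=(f_*q+2ig_*)/\bar f_* .$$
If $\mathcal K_j$ is generated by a vector germ $\varphi_j$ with $\varphi_j(z_j)\ne0$, write $\mathcal D(q;\varphi_1,\dots,\varphi_N)$. For $n=0$ put $\mathcal D(q)=q$. For $n=1$ and $\varphi_1(z_1)=(p_1,p_2)^T$,
$$\mathcal D(q;\varphi_1)=\frac{z_1\bar\Delta}{\bar z_1\Delta^2}\big(\bar\Delta q+4\,\mathrm{Im}\,z_1\,p_1\bar p_2\big),\qquad\Delta=|p_2|^2-\varepsilon z_1|p_1|^2.\tag{7}$$

The remaining ingredients depend on $(x,t)$.

*Background.* Let $y$ be the largest root of
$$y-3\varepsilon|q_0(y)|^2t=x,\qquad\text{and put }B=q_0(y).$$
From now on $\rho,k,G$ without subscript mean $\rho_B,k_B,G_B$. If $B=0$ put $\chi=0$. Otherwise define $y'$ and $\chi$ by
$$\int_{y'}^y|q_0|=2\rho|B|t,\qquad\chi=\arg\frac{q_0(y')}{q_0(y)}.\tag{8}$$

*Phase.* Put
$$\Theta(z)=\vartheta(y;z)+2t(z-\rho)k,$$
and let $z_0$ be the real zero of $\Theta'$ near $z_*$. Let $\mathcal C$ run from $\infty$ down to $z_0$ alongside $\Sigma$, passing just west of the $z_j$. (Sec. 4 constructs $z_0$ and $\mathcal C$.) With $\ln a$ continuous on $\mathcal C$ and zero at infinity, set
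$$\mu_{\mathcal C}(z)=-\frac1{2\pi}\int_{\mathcal C}\frac{\ln a(\varsigma)\,d\varsigma}{k(\varsigma)(\varsigma-z)},\qquad\mu(z)=\mu_{\mathcal C}(z)+\overline{\mu_{\mathcal C}(\bar z)},\qquad\Lambda=\Theta+k\mu .$$

*Soliton factors.* Since $\mathrm{Re}(k/z)>0$, there are unique real $c_j,d_j$ with $1+c_jz_j-id_jk(z_j)=0$. Put
$$m_\pm=\prod_j(1+c_jz\pm id_jk)^{n_j}.$$
The real quadratic $(1+c_jz)^2+d_j^2k^2$ equals $(1-z/z_j)(1-z/\bar z_j)$. Hence $m_-$ vanishes only at the $z_j$, and $m_+$ only at the $\bar z_j$, each to order $n_j$.

**Theorem 2.1.** *For every $q_0\in\mathcal V$, Eq. (3) has a unique solution with $q-q_0\in C(\mathbb R;H^\infty)$.*

**Theorem 2.2.** *Let $q_0\in\mathcal V$ and assume (H). There is $\eta>0$ such that, as $t\to+\infty$, uniformly in the window $|x/t-\xi_*|+|\rho-\rho_*|<\eta$,*
$$q(x,t)=e^{i\chi}\,\mathcal D(B+w;\varphi_1,\dots,\varphi_N)+O\Big(\frac{\ln t}t\Big).\tag{9}$$
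*The radiation term is*
$$w=\frac{i(z_0+k(z_0))}{z_0}\,\omega-\frac{i\varepsilon B^2}{z_0+k(z_0)}\,\bar\omega,\qquad\omega=\frac{e^{\pi\nu/2-3\pi i/4}\,\Gamma(1+i\nu)\,\bar\alpha}{\varepsilon z_0\sqrt{4\pi\Theta''(z_0)}},\tag{10}$$
*where*
$$\nu=\frac{\ln|a(z_0)|^2}{2\pi},\qquad\mu_0=\lim_{z\downarrow z_0}\big(k\mu+\nu\ln(z-z_0)\big),$$
$$\alpha=\frac{b\,m_-}{a\,m_+}(z_0)\,\big(2\Theta''(z_0)\big)^{i\nu}e^{2i(\Theta(z_0)+\mu_0)}.$$
*The soliton germs are*
$$\varphi_j=\mathcal N\,G\,e^{-i\Lambda\sigma_3}\begin{pmatrix}1\\-b_jm_-/(am_+)\end{pmatrix},\tag{11}$$
*where*
$$\mathcal N(z)=I+\frac{\Pi}{z-z_0}+\frac{\Pi-\Pi_{12}\sigma_+}{z_0},\qquad\Pi=G(z_0)\,(\omega\sigma_++\varepsilon z_0\bar\omega\sigma_-)\,G(z_0)^{-1}.$$
*Here $\Theta''(z_0)\asymp t$ and $|\omega|^2=\nu/(2\varepsilon z_0\Theta''(z_0))$.*

Without solitons, Eq. (9) reads $q=e^{i\chi}(B+w)+O(t^{-1}\ln t)$. In general, $\mu$ records the interaction with all faster waves, and $\mathcal N$ records the local overlap of solitons and radiation.

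**Theorem 2.3.** *Let $e^{-ix/s}u_0\in\mathcal V$. For either sign $\varepsilon$, let $q$ solve Eq. (3) with $q_0(x)=\sqrt{2s}\,e^{i\varepsilon x/s}u_0(-\varepsilon x)$. Then*
$$u(x,t)=\frac1{\sqrt{2s}}\,e^{\frac is(x-\frac t{2s})}\,q\Big(\varepsilon\big(\tfrac ts-x\big),\tfrac t2\Big)$$
*solves Eq. (1) with datum $u_0$. Under (H), its asymptotics are given by Eq. (9), with $\varepsilon=1$ for $x/t<1/s$ and with $\varepsilon=-1$ for $x/t>1/s+4s\limsup|u_0|^2$.*

*Proof.* Substitute in Eq. (1) and apply Theorem 2.2. ∎

**Corollary 2.1.** *Let $n=1$ in Theorem 2.2.*

**(A)** *The soliton is localized on the curve $\mathrm{Im}\,\Theta(z_1)=0$. In the window,*
$$|q-e^{i\chi}B|\le C\big(e^{-2|\mathrm{Im}\,\Theta(z_1)|}+t^{-1/2}\big).$$
*On the curve, $|q-e^{i\chi}B|\ge c$ and $x/t=v(z_1,\rho)+o(1)$.*

**(B)** *Suppose $q_0(x)=\lambda x^{-\delta}$ for large $x$, with $\delta>0$ and $\lambda\neq0$. Take $\rho_*=0$ and $\xi_*=-4\,\mathrm{Re}\,z_1$. On the curve, the position and the carrier phase of the soliton are*
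$$x=\xi_*t-\frac{|\lambda|^4+o(1)}{8|z_1|^2}\int_1^{\xi_*t}\varsigma^{-4\delta}d\varsigma+O(1),$$
$$-2\,\mathrm{Re}\,\Theta(z_1)=-2\,\mathrm{Re}(z_1x+2z_1^2t)+\big(\varepsilon|\lambda|^2+o(1)\big)\int_1^{\xi_*t}\varsigma^{-2\delta}d\varsigma+O(1).$$
*Thus the position shift is bounded exactly when $\delta>1/4$, and the phase shift exactly when $\delta>1/2$.*

**Remark 2.1.** Data as in Corollary 2.1 exist. Cut off a one-soliton profile far from its center, and switch on the desired tail smoothly over $[L,2L]$. By Lemma 3.2 below, $\psi_+(L)$ is parallel to $e_2+O(L^{-5})$. For large $L$, Rouché's theorem then leaves exactly one simple zero of $a$ in $\Omega$.

For $\varepsilon=1$ and $\mathrm{Re}\,z_1<0$, the velocity $v(z_1,\rho)$ decreases strictly in $\rho$. Hence a sufficiently fast soliton on the tail $2+\sin\ln\ln x$ has no asymptotic velocity.

**Remark 2.2.** The limit points of $\rho$ lie in $\mathcal I$. So finitely many windows cover any compact range of velocities for which (H) holds at all these levels. In terms of Eq. (2), nothing is asserted in the cone $-4A\le x/t\le0$, where (H) fails, or as $|x/t|\to\infty$.

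## 3. Jost Solutions and Global Existence

**Lemma 3.1.** *Consider $q_t=i\hbar q_{xx}+\varepsilon(|q|^2q)_x$, $0\le\hbar\le1$, with $q_0\in\mathcal Z$.*

*(1) There is a unique local solution $q^\hbar$ with $q^\hbar-q_0$ continuous in $H^\infty$. On bounded time intervals it continues, and stays bounded in $\mathcal Z$ uniformly in $\hbar$, as long as it stays bounded in $W^{1,\infty}$.*

*(2) Fix $T$ and a bounded set of data in $\mathcal Z$. If $\|q_0'\|_{H^2}$ is small enough, the solutions exist on $[0,T]$, and*
$$\|q^\hbar_x\|_{H^2}+\|q^\hbar-q_0\|_\infty\le C\|q_0'\|_{H^2},\qquad\|q^\hbar-q^0\|_{H^2}\le C\hbar .$$

*Proof.* As a real system, the nonlinearity $2\rho_qq_x+\varepsilon q^2\bar q_x$ is symmetric hyperbolic, and $i\hbar\partial_x^2$ is skew. The classical energy method [18], applied to $q-q_0$, gives existence, uniqueness, continuation and
$$\tfrac d{dt}\|q_x\|_{H^m}\le C_m\|q\|_{W^{1,\infty}}\|q_x\|_\infty\|q_x\|_{H^m}.\tag{12}$$

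Repeat the estimate for $\varpi\,\partial_x^mq$, $m\ge2$, where $\varpi$ is a bounded approximation of $\langle x\rangle$ that does not decrease with $|x|$. Terms in which $\varpi$ is differentiated are controlled by Eq. (12). Each other cubic term has a factor $\partial_x^lq$, $2\le l\le m$, to carry the weight, unless it consists of three first derivatives. In that case use $\|\varpi q_x^2\|_\infty\le2\|\varpi q_{xx}\|_2\|q_x\|_2$. Gronwall's inequality proves (1).

The first bound in (2) follows from Eq. (12) and the equation by a continuity argument. The second is the $H^2$ energy estimate for $q^\hbar-q^0$, whose source term is $i\hbar q^\hbar_{xx}$. ∎

The next lemma is a repeated diagonalization [16]. Let $\mathcal O_m$ denote a finite sum of terms
$$z^{-m}F\,q^{(l_1)}\cdots q^{(l_p)},\qquad l_i\ge1,\quad\textstyle\sum l_i\ge m.$$
Factors may be conjugated. The coefficient $F$ is smooth in $q$ and finitely many of its derivatives, and holomorphic in $z$, including at $\infty$. Thus $\mathcal O_l\mathcal O_m=\mathcal O_{l+m}$ and $\partial_x\mathcal O_m=z\mathcal O_{m+1}$.

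**Lemma 3.2.** *Let $q\in\mathcal Z$. Suppose that for $x\ge x_0\ge-\infty$ the values of $\rho_q$ lie in a compact interval containing $0$, and keep $z$ at least a fixed distance from that interval. There are a symmetric unimodular $\hat G=G_q(I+\mathcal O_1)$ and a scalar $\hat K=K_q+z\mathcal O_2$, real for real $z$, such that*
$$\hat G^{-1}(U_q\hat G-\hat G_x)=-i\hat K\sigma_3+\mathcal R,\qquad\mathcal R=z\mathcal O_6.\tag{13}$$
*For $\mathrm{Im}\,z\ge0$ there is a solution*
$$\psi=\hat G\Big(e_2+O\big(\textstyle\int_x^\infty|\mathcal R|\big)\Big)\exp\big(i\int^x\hat K\big),\tag{14}$$
*continuous in $z$ and holomorphic for $\mathrm{Im}\,z>0$. The same holds on left half-lines, with $e_1$ and $-i$.*

*If $q$ solves Eq. (3), remains bounded in $\mathcal Z$ and satisfies the assumptions at all times, the time equation carries these solutions to multiples of the corresponding solutions at later times.*

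*Proof.* By Proposition 2.1, the gauge $G_q$ gives the coefficient $-iK_q\sigma_3+\mathcal R_1$, with $\mathcal R_1=z\mathcal O_1$ off-diagonal. Suppose the remainder $\mathcal R_m=z\mathcal O_m$ is off-diagonal and symmetric. Apply the further gauge $e^\Xi$, where
$$\Xi=\sigma_3\mathcal R_m/(2ik_q)=\mathcal O_m.$$
Since $[-ik_q\sigma_3,\Xi]=-\mathcal R_m$, the new remainder is $z\mathcal O_{m+1}$. Absorb its diagonal part into the phase. Five such steps give Eq. (13).

Put $h=\mathrm{Im}\,z$ and $\mathfrak m=\sum_{l=1}^6|q^{(l)}|\in L^2$. The function $\hat K-k_q=z\mathcal O_1$ is real on the real axis, so
$$|\mathrm{Im}(\hat K-k_q)|\le C\min(h,1)\,\mathfrak m\le h/2+C\mathfrak m^2.$$
Consequently, for $x'>x$,
$$\tfrac h2(x'-x)-C\le\mathrm{Im}\int_x^{x'}\hat K\le Ch(x'-x)+C.\tag{15}$$
Also $\mathcal R\in L^1$, since $q'\in L^2$ and $q^{(l)}\in L^1$ for $l\ge2$. The Volterra equation
$$\mathbf n(x)=e_2-\int_x^\infty\mathrm{diag}\big(e^{2i\int_x^{x'}\hat K},1\big)\,\mathcal R\,\mathbf n\,dx'\tag{16}$$
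is therefore solvable by iteration, which gives Eq. (14).

For $h>0$ this solution decays as $x\to+\infty$. Time evolution preserves decay because $V_q$ is bounded, and two decaying solutions have zero Wronskian. Real $z$ follows by continuity. ∎

*Proof of Lemma 2.1.* For $q_0\in\mathcal V$,
$$\hat K-K_{q_0}=O(z^{-1}\langle x\rangle^{-2}),\qquad|\mathcal R|+|\partial_z\mathcal R|=O(|z|^{-5}\langle x\rangle^{-6}).$$
In Eq. (14) use the primitive $\hat\vartheta=\vartheta-\int_x^\infty(\hat K-K_{q_0})$, and argue likewise on the left. A $z$-derivative of the exponential in Eq. (16) costs a factor $C|x'-x|$. Hence $\mathbf n$ is $C^1$ in $z$, with $\partial_z\mathbf n=O(z^{-5})$ for fixed $x$.

For large $|z|$, Lemma 3.2 applies on the whole line, and $\hat K-\vartheta_x=O(z^{-1}\langle x\rangle^{-2})$. So at $x=0$ the matrix $(\psi_-,\psi_+)$ is $\hat G+O(z^{-5})$ times a diagonal matrix that is holomorphic and equal to $I$ at $\infty$. Since $\hat G$ is symmetric, the bounds on $a$ and $b$ follow.

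Unimodularity is checked as $x\to\pm\infty$. Conjugating the first relation in Eq. (5) gives $\psi_-^\sharp=\bar a\psi_++\bar b\,\psi_+^\sharp/(\varepsilon z)$. Taking determinants gives the second. ∎

From here on, $\psi_\pm$ without a space argument are evaluated at $x=0$.

**Lemma 3.3.** *Let $q$ be bounded in $\mathcal Z$ up to time $t$. As $z\to\infty$ with $\mathrm{Im}\,z\ge0$,*
$$\Phi\,(\psi_-,\psi_+)\,e^{i(zx+2z^2t)\sigma_3}=\big(\hat G(x,t)+O(z^{-5})\big)\big(\Delta_0+\Delta_1z^{-1}+O(z^{-2})\big).$$
*The last factor is diagonal and $\det\Delta_0=1$. Moreover,*
$$\frac{\hat G_{21}}{\hat G_{11}}=\frac{i\varepsilon\bar q}2+\frac{2\varepsilon\bar q_x+i|q|^2\bar q}{8z}+O(z^{-2}),\qquad\frac{\hat G_{12}}{\hat G_{22}}=-\frac{iq}{2z}+O(z^{-2}).\tag{17}$$

*Proof.* By Eq. (13), the first quotient solves $m_x=\varepsilon z\bar q+2izm-qm^2$ up to $O(z^{-5})$. This gives its expansion, and symmetry gives the second.

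Lemma 3.2 determines the directions of $\Psi_\pm=\Phi\psi_\pm$ at all times. Insert them in
$$\partial_t\ln\Psi_{-,1}=V_{11}+V_{12}\frac{\Psi_{-,2}}{\Psi_{-,1}},\qquad\partial_t\ln\Psi_{+,2}=V_{22}+V_{21}\frac{\Psi_{+,1}}{\Psi_{+,2}}.$$
By Eq. (17) the terms of order $z$ cancel. The right sides are therefore $\mp2iz^2$, plus a function holomorphic at $\infty$, plus $O(z^{-3})$. Integrate in time. ∎

*Proof of Theorem 2.1.* By Lemma 3.1 it suffices to bound $q(x,t)$ and $q_x(x,t)$ for $t>0$; negative times follow from the symmetry in Sec. 7. Let $T(z)$ be the transfer matrix from $(x,0)$ to $(x,t)$.

For $|z|\ge R$ and $\mathrm{Im}\,z\ge0$, rescale the two Jost solutions at $(x,0)$ to form a unimodular matrix $F=\hat G+O(z^{-5})$. This estimate is uniform in $x$. Put $Y=TFe^{2iz^2t\sigma_3}$, and extend $Y$ to the lower half-plane by symmetry. By Lemma 3.3 it is bounded. On the real axis $Y_+=Y_-(I+O(z^{-4}))$, with a constant depending only on $q_0$.

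Let $Z=\phi Y/z$, where the cut-off $\phi$ is $0$ for $|z|\le R$ and $1$ for $|z|\ge2R$. Let $P_l=\max_{|z|\le lR}\|T\|\ge1$. The matrix $Z$ is the sum of the Cauchy integral of its jump and the solid Cauchy transform of $Y\bar\partial\phi/z$. For large $R$, depending only on $q_0$, the $L^2$ boundedness of the Cauchy projections gives
$$\|Z_-\|_{L^2(\mathbb R)}\le Ce^{Ct}P_2.$$
Hence $\|T\|\le Ce^{Ct}P_2(1+|\mathrm{Im}\,z|^{-1/2})$ on $|z|=5R$. Cauchy's formula gives $P_4\le Ce^{Ct}P_2$.

On the segment $-\varepsilon[R,4R]$, symmetry and $\det T=1$ give $|T_{11}|^2+|z||T_{12}|^2=1$, so $\|T\|\le C$ there. The two-constants theorem in the slit disc yields $P_2\le CP_4^{1-c}$. Therefore $P_2\le Ce^{Ct}$.

The coefficients of $z^{-1}$ and $z^{-2}$ in $Z$ are moments of its jump and of $Y\bar\partial\phi/z$, so they are $O(e^{Ct})$. Lemma 3.3 and $\det\Delta_0=1$ now give $|q|+|q_x|\le Ce^{Ct}$. ∎

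## 4. The Phase and the Background

In Secs. 4–6, $(x,t)$ lies in the window, $\eta$ is small and $t$ is large. The choice of $\xi_*$ ensures $y\asymp t$.

Choose $c_0\in(0,1)$ so that the strip $|\mathrm{Re}\,z-\gamma(\mathrm{Im}\,z)|\le4c_0$ misses $\overline{Q_4}$ and contains no zeros of $a$ except the $z_j$. In the upper half-plane use the coordinates
$$h=\mathrm{Im}\,z,\qquad p=\mathrm{Re}\,z-\gamma(h)-(z_0-z_*),\qquad\theta=p/\min(h,1).$$
The contour is $\mathcal C=\{\theta=-c_0\}$.

**Lemma 4.1.** *$\Theta'$ has a unique real zero $z_0$ near $z_*$. It satisfies $z_0-z_*=O(\eta)+o(1)$ and $\Theta''(z_0)\asymp t$. Moreover,*
$$\mathrm{sgn}(p)\,\mathrm{Im}\,\Theta\ge c\,t\,h|p|\qquad(z\in\Omega,\ |\theta|\ge c_0),\tag{18}$$
*and $\Theta-zx-2z^2t$ is holomorphic at $\infty$.*

*Proof.* Write $\xi=x/t$. Then
$$\Theta/t-k(\xi+2z+\rho)=t^{-1}\big(\vartheta(y;z)-yk\big).$$
The right side is holomorphic outside $\overline{Q_1}$, including at $\infty$, and real on the real axis. It is $o(1)$ uniformly outside $Q_{3/2}$, by dominated convergence, because $q_0(\tau y)-q_0(y)\to0$ for each $\tau>0$. Cauchy's estimates and Proposition 2.2 give
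$$\mathrm{Im}\,\Theta=t\,\mathrm{Im}\,k\,\big(\xi-v(z,\rho)+o(1)\big)\qquad(z\in\Omega).\tag{19}$$

On the real axis near $z_*$ they also give $\Theta'/t=k'(\xi-v)+o(1)$ in $C^1$. Here $k'\ge1$ and $v'\le-2$, which proves the claims about $z_0$.

Near $z_0$, Taylor's formula gives $\mathrm{Im}\,\Theta=\Theta''(z_0)hp+O(th|z-z_0|^2)$. This proves Eq. (18) in a disc whose radius is independent of $\eta$. Outside that disc, $|\theta|\ge c_0$ implies $|p|\ge c$. There Eq. (18) follows from Eq. (19) and $\partial v/\partial\,\mathrm{Re}\,z\le-2$, once $\eta$ is small. The last claim follows by expanding $k$. ∎

In particular, $\{|\theta|\le3c_0\}$ lies in the chosen strip, and $\{|\theta|<c_0\}$ contains fixed neighborhoods of the $z_j$.

Next extend $\psi_\pm^\sharp$ from the real axis to $\Omega$ as locally Lipschitz functions of $z$, keeping
$$\det(\psi_+^\sharp,\psi_+)=\det(\psi_-,\psi_-^\sharp)=1.$$
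Where $a\ne0$ one can then write
$$\psi_+^\sharp=\psi_-/a-r_+\psi_+,\qquad\psi_-^\sharp=\psi_+/a+r_-\psi_- .$$
On the real axis $r_+=b/a$ and $r_-=\bar b/(\varepsilon za)$.

For large $|z|$, define the extensions by $r_\pm(z)=r_\pm(\mathrm{Re}\,z)\max(1-h,0)$. On bounded sets, take any Lipschitz solution of the determinant condition and correct its boundary value by a multiple of $\psi_\pm$ with coefficient depending on $\mathrm{Re}\,z$. The conditions are affine, so a partition of unity joins the two choices.

Differentiating the determinants shows that $\bar\partial\psi_\pm^\sharp$ is parallel to $\psi_\pm$. Define $\bar\partial r_\pm$, also at zeros of $a$, by $\bar\partial\psi_\pm^\sharp=\mp(\bar\partial r_\pm)\psi_\pm$. These functions are $O(\langle z\rangle^{-4})$ and are supported in a horizontal strip.

The next lemma replaces all spectral information inside $Q_3$.

**Lemma 4.2.** *There is an entire, symmetric, unimodular matrix $T(z)$ with $T(0)e_1=e^{-i\chi/2}e_1$ such that*
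$$Z:=T\,(\psi_+^\sharp,\psi_+)\,e^{i\Theta\sigma_3}G^{-1}=I+O(t^{-1})\qquad\text{on }\Omega\cap\overline{Q_4}.$$

*Proof.* **Step 1: the auxiliary solution.** Let $L=\kappa t$, with $\kappa>0$ small and fixed. Let $\ell\ge\frac12$ be a smooth function, constant on $(-\infty,0]$ and equal to the identity on $[1,\infty)$. Let $\tilde q$ solve Eq. (3) with datum $q_0(L\ell(x/L))$. Let $\check q$ solve the equation without the dispersive term, with the same datum.

In the variables $x/L$ and $\tau/L$, where $\tau$ is time, these are the cases $\hbar=1/L$ and $\hbar=0$ of Lemma 3.1. Since $q_0\in\mathcal V$, the rescaled data are bounded in $\mathcal Z$ and their derivatives tend to zero in $H^2$. Hence, for $0\le\tau\le t$,
$$\partial_x^m\tilde q=O(t^{-m}),\qquad\check q_x=o(t^{-1}),\qquad\tilde q-\check q=O(t^{-1}),\qquad\tilde q_x-\check q_x=O(t^{-2}).\tag{20}$$
Also $\rho_{\tilde q}\in Q_1$. So Lemma 3.2 applies to $\tilde q$ on the whole line, with $\int|\mathcal R|=O(t^{-5})$.

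**Step 2: characteristics.** One has $\partial_\tau\rho_{\check q}=3\rho_{\check q}\,\partial_x\rho_{\check q}$. Hence $\rho_{\check q}=\rho$ on the segment $(y-3\rho\tau,\tau)$ joining $(y,0)$ to $(x,t)$. Along this segment, $d\check q/d\tau=-2iJ_{\check q}\check q$. Thus
$$\check q(x,t)=Be^{i\chi},\qquad\chi=-2\int_0^tJ_{\check q}\,d\tau.\tag{21}$$

To see that this agrees with Eq. (8), let $B\ne0$. Follow the curve $dx/d\tau=-\rho_{\check q}$ from $(x,t)$ back to a point $(y',0)$. Along it $d\check q/d\tau=(\partial_x\rho_{\check q})\check q$, so $\arg\check q$ is constant. Let $\mathsf y(\tau)$ be the foot of the straight characteristic through the moving point. For small $\kappa$ it exceeds $L$, and
$$(1-3\rho_{q_0}'(\mathsf y)\tau)\,\dot{\mathsf y}=2\rho_{q_0}(\mathsf y).$$
Equivalently, $\frac d{d\tau}\big(2\varepsilon|q_0(\mathsf y)|^3\tau\big)=|q_0(\mathsf y)|\,\dot{\mathsf y}$. Integration gives Eq. (8).

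**Step 3: the second column.** Let $\tilde\psi_+$ solve the Lax pair of $\tilde q$ and agree with $\psi_+$ at $\tau=0$, $x\ge L$. By Lemma 3.2, on the segment
$$\tilde\psi_+=\lambda(\tau)\,\hat G\,\big(e_2+O(t^{-5})e_1\big),\qquad\lambda(0)=e^{i\vartheta(y)}\big(1+O(t^{-1})\big).$$
It obeys $d\tilde\psi_+/d\tau=(V_{\tilde q}-3\rho U_{\tilde q})\tilde\psi_+$. In the gauge $G_{\tilde q}$, this coefficient matrix is diagonal up to $O(t^{-1})$. The further gauge $G_{\tilde q}^{-1}\hat G$ is $I+O(t^{-1})$ and has derivative $O(t^{-2})$, so it changes the diagonal by $O(t^{-2})$. By Eq. (4),
$$\frac{\dot\lambda}{i\lambda}=(2z+\rho_{\tilde q}-3\rho)k_{\tilde q}+\frac{zJ_{\tilde q}}{k_{\tilde q}}+\frac{\varepsilon z\,\mathrm{Im}(\bar{\tilde q}\,d\tilde q/d\tau)}{2k_{\tilde q}(z+k_{\tilde q})}+O(t^{-2}).$$

As a function of $\rho_{\tilde q}$, the first term has derivative $k-z(z-\rho)/k=0$ at $\rho_{\tilde q}=\rho$. By Eq. (20) it therefore equals $2(z-\rho)k+O(t^{-2})$. Also $d\tilde q/d\tau=-2iJ_{\check q}\check q+O(t^{-2})$. So, up to $O(t^{-2})$, the next two terms sum to
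$$\frac{J_{\check q}}k\Big(z-\frac{z\rho}{z+k}\Big)=J_{\check q}.$$
By Eq. (21), $\lambda(t)=e^{i\Theta-i\chi/2}(1+O(t^{-1}))$.

Let $\tilde\psi_-$ be the left solution of Lemma 3.2 for $\tilde q$, evolved by the Lax pair and normalized by $\det(\tilde\psi_-,\tilde\psi_+)=1$. Its direction is known at all times. Since $G_{Be^{i\chi}}=e^{i\chi\sigma_3/2}Ge^{-i\chi\sigma_3/2}$,
$$(\tilde\psi_-,\tilde\psi_+)(x,t)=e^{i\chi\sigma_3/2}\big(G+O(t^{-1})\big)e^{-i\Theta\sigma_3}.\tag{22}$$

**Step 4: the first column.** Continue $\psi_+^\sharp$ from $x=0$ as a solution of $\psi_x=U_{q_0}\psi$. At $(L,0)$ write $\psi_+^\sharp=\tilde\psi_-+\beta\tilde\psi_+$. The claim is that
$$|\beta|\le C(h+t^{-1})e^{C_1Lh},\tag{23}$$
with $C_1$ independent of $\kappa$.

On $[X,L]$ write $\psi_+^\sharp=\hat Ge^{-i\hat\vartheta\sigma_3}\mathbf u$. Then
$$\mathbf u_x=e^{i\hat\vartheta\sigma_3}\mathcal Re^{-i\hat\vartheta\sigma_3}\mathbf u,\qquad\beta=\mathbf u_2(L)+O(t^{-5}e^{CLh}).$$
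By Eq. (15) and $\mathcal R\in L^1$, the propagators of this system are $O(e^{CLh})$. The $z$-derivative of its coefficient is $O(x^{-5}e^{CLh})$. By Duhamel's formula, the $z$-derivative of the propagator is also $O(e^{CLh})$.

For real $z$, Eq. (14) gives $\mathbf u_2(L)=O(t^{-5})$. Integrating vertically from the real axis proves Eq. (23) for $h<2\epsilon_0$. For $h\ge2\epsilon_0$ the propagator bound suffices.

On $\Omega\cap\overline{Q_4}$, Eq. (18) gives $\mathrm{Im}\,\Theta\ge cth$, with $c$ independent of $\kappa$. Take $\kappa<c/C_1$. Then
$$|\beta e^{2i\Theta}|\le C(h+t^{-1})e^{-cth}\le C/t.$$
Let $e^{i\chi\sigma_3/2}T$ be the transfer matrix of $q_0$ from $(0,0)$ to $(L,0)$, followed by that of $\tilde q$ from $(L,0)$ to $(x,t)$. By Eq. (22),
$$Z=\big(G+O(t^{-1})\big)\big(I+\beta e^{2i\Theta}\sigma_-\big)G^{-1}=I+O(t^{-1}).\qquad∎$$

## 5. The Model $\bar\partial$ Problem

The function $\mu$ is holomorphic off $\mathcal C\cup\bar{\mathcal C}$ and real on the real axis. By the Plemelj formula, $e^{ik\mu}$ on the east side of $\mathcal C$ is $a$ times its value on the west side. The density is $O(\varsigma^{-2})$ and holomorphic near $\mathcal C$, so $k\mu$ has a limit at $\infty$. The density is also Lipschitz at $z_0$. Hence, with $\varrho=|z-z_0|$,
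$$k\mu=-\nu\ln(z-z_0)+\mu_0+O(\varrho|\ln\varrho|)\qquad\text{east of }\mathcal C\cup\bar{\mathcal C}.\tag{24}$$
In particular, $e^{\pm ik\mu}$ are uniformly bounded on $\Omega$.

Let $\phi=\phi(\theta)$ be smooth, equal to $0$ for $|\theta|\le2c_0$ and to $1$ for $|\theta|\ge3c_0$. In $\Omega$ put
$$F=\begin{cases}(\psi_-/a-\phi r_+\psi_+,\ \psi_+),&\theta>-c_0,\\ (\psi_-,\ \psi_+/a+\phi r_-\psi_-),&\theta<-c_0,\end{cases}$$
$$M=e^{-i\chi\sigma_3/2}\,\Phi\,F\,e^{i\Lambda\sigma_3}\,\mathrm{diag}(m_-,m_+)\,G^{-1}.$$
Where $\phi=1$, $F$ equals $(\psi_+^\sharp,\psi_+)$ or $(\psi_-,\psi_-^\sharp)$, so zeros of $a$ there cause no singularity. Extend $M$ and $Z$ to the lower half-plane by symmetry.

In $Q_4\setminus Q_2$,
$$M=e^{-i\chi\sigma_3/2}\,\Phi\,T^{-1}\,Z\,e^{-\mu U_B}H,\qquad H=\prod_j\big((1+c_jz)I+d_jU_B\big)^{n_j}.$$
Every factor except $Z$ is holomorphic in $Q_4$. Redefine $M$ in $Q_4$ by replacing $Z$ with $I+\phi_1(Z-I)$. Here $\phi_1$ is a cut-off, even in $\mathrm{Im}\,z$, equal to $0$ on $Q_3$ and to $1$ near $\partial Q_4$.

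**Lemma 5.1.** *$M$ is locally bounded, and locally Lipschitz off $z_0$. It has the following properties.*

*(1) It is holomorphic in fixed neighborhoods of $0$, $z_j$ and $\bar z_j$. It satisfies $M(0)e_1=e_1$ and $M\mathcal N^{-1}\varphi_j=O((z-z_j)^{n_j})$. Outside $Q_4$, $\det M=m_+m_-$.*

*(2) As $z\to\infty$, $z^{-n}M$ tends to an invertible lower triangular matrix that maps $\mathbf e(B)$ to a multiple of $\mathbf e(e^{-i\chi}q(x,t))$.*

*(3) $\bar\partial M=MW$ with $W$ symmetric. In $Q_4$, $W=O(t^{-1}+e^{-ct|h|})$. In the rest of the upper half-plane,*
$$G^{-1}WG=\begin{cases}-\bar\partial(\phi r_+)\,\dfrac{m_-}{m_+}\,e^{2i\Lambda}\sigma_-,&\theta>0,\\[6pt] \bar\partial(\phi r_-)\,\dfrac{m_+}{m_-}\,e^{-2i\Lambda}\sigma_+,&\theta<0.\end{cases}\tag{25}$$

*Proof.* On $\mathcal C$ the jumps of $F$ and $e^{i\Lambda\sigma_3}$ cancel. On the real axis every factor is symmetric, so the extension is continuous.

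The factor $m_-$ removes the poles at $z_j$. By Eq. (11), $M\mathcal N^{-1}\varphi_j$ is a holomorphic matrix applied to $\psi_--b_j\psi_+$. The value of $M(0)e_1$ follows from Proposition 2.1 and Lemma 4.2.

In the upper half-plane, (2) follows from Lemmas 3.3 and 4.1 and the decay of $r_\pm$. They show also that $z^{1-n}M_{12}$ converges. Hence $z^{-n}M^*$ has a limit in the lower half-plane, and the two limits agree along the real axis.

Differentiation gives Eq. (25). The bound in $Q_4$ follows from Lemma 4.2 and Eq. (18). ∎

**Lemma 5.2.** *One has $M=DY$, where $D$ has the form (6) and $Y$ is bounded, holomorphic near $0$, $z_j$ and $\bar z_j$, and solves the model problem*
$$\bar\partial Y=YW,\qquad Y(0)e_1=e_1,\qquad Y(\infty)\text{ lower triangular and unimodular}.$$
*Define $q^c$ by requiring $Y(\infty)\mathbf e(B)$ to be parallel to $\mathbf e(q^c)$. Then*
$$q(x,t)=e^{i\chi}\,\mathcal D\big(q^c;\,Y\mathcal N^{-1}\varphi_1,\dots,Y\mathcal N^{-1}\varphi_N\big).\tag{26}$$

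*Proof.* $\det M$ vanishes to order exactly $n_j$ at $z_j$. By the Smith form, the ranges $\mathcal K_j$ of $M$ modulo $(z-z_j)^{n_j}$ are admissible. Let $D$ be the adjugate of $D[\mathcal K]$; it again has the form (6). Then
$$Y=D^{-1}M=D[\mathcal K]\,M/(m_+m_-)$$
is holomorphic and unimodular at $z_j$, and by symmetry at $\bar z_j$. Its other properties follow from Lemma 5.1.

The matrix $D$ annihilates $Y\mathcal N^{-1}\varphi_j$ modulo $(z-z_j)^{n_j}$. Uniqueness in Lemma 2.2 and Lemma 5.1(2) give Eq. (26). ∎

## 6. Asymptotic Solution of the Model Problem

Put
$$\zeta=\sqrt{2\Theta''(z_0)}\,(z-z_0),\qquad\mathsf e=\zeta^{-2i\nu}e^{i\zeta^2/2},\qquad\alpha'=\bar\alpha/(\varepsilon z_0).$$
By Eq. (5), $1-\alpha\alpha'=e^{-2\pi\nu}$. The following is the classical parabolic-cylinder solution, up to a constant diagonal conjugation.

**Proposition 6.1** ([13, 19]). *There is a bounded unimodular matrix, holomorphic off the rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$, whose north, south, east and west pieces satisfy*
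$$P_E=P_N(I-\alpha\mathsf e\,\sigma_-)=P_S(I-\alpha'\mathsf e^{-1}\sigma_+),$$
$$P_W=P_N(I+e^{2\pi\nu}\alpha'\mathsf e^{-1}\sigma_+)=P_S(I+e^{2\pi\nu}\alpha\mathsf e\,\sigma_-)$$
*on the respective rays. As $\zeta\to\infty$ it equals*
$$I+\frac1\zeta\Big(\beta_0\sigma_-+\frac{\bar\beta_0}{\varepsilon z_0}\sigma_+\Big)+O(\zeta^{-2}),\qquad\beta_0=\frac{e^{\pi\nu/2+3\pi i/4}\,\Gamma(1-i\nu)\,\alpha}{\sqrt{2\pi}} .$$
*The bounds are uniform for bounded $\alpha,\alpha',\nu$.*

**Lemma 6.1.** *In fixed neighborhoods of $0$ and of the $z_j$,*
$$Y(z)=Y(\infty)\Big(I+\frac{\Pi}{z-z_0}+O\Big(\frac{\ln t}t\Big)\Big).$$

*Proof.* First smooth the jumps of Proposition 6.1 with the same function $\phi$. In a small fixed disc about $z_0$, continue $P_N$ to the upper half-disc and set
$$P=\begin{cases}P_N(I-\phi\,\alpha\mathsf e\,\sigma_-),&\theta>0,\\ P_N(I+\phi\,e^{2\pi\nu}\alpha'\mathsf e^{-1}\sigma_+),&\theta<0.\end{cases}$$
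Treat $P_S$ likewise in the lower half-disc. The matrix $P$ is continuous off $z_0$ and differs from that of Proposition 6.1 by factors $I+O(e^{-c|\zeta|^2})$. So it is bounded and has the same expansion. Write $\bar\partial P=PW_0$.

On the support of $\bar\partial\phi$ in the disc, $h\asymp|p|\asymp\varrho$ and $|\bar\partial\phi|\le C/\varrho$. There Eq. (24), Taylor's formula and the Lipschitz continuity of $r_\pm$ show that the differences
$$r_+\frac{m_-}{m_+}e^{2i\Lambda}-\alpha\mathsf e\quad(\theta>0),\qquad r_-\frac{m_+}{m_-}e^{-2i\Lambda}-e^{2\pi\nu}\alpha'\mathsf e^{-1}\quad(\theta<0)$$
are $O\big((\varrho|\ln\varrho|+t\varrho^3)e^{-ct\varrho^2}\big)$. In the second, the jump of $\mu$ contributes a factor $a(z_0)^2$, and $r_-a^2=e^{2\pi\nu}\,\overline{r_+}/(\varepsilon z_0)$ at $z_0$.

Replacing $G(z)$ by $G_0=G(z_0)$ causes a relative error $O(\varrho)$. So does freezing $S$ at $z_0$ in the lower half-plane.

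Let $\phi_2$ be a cut-off supported in the disc and equal to 1 near $z_0$. Put
$$\mathcal P=I+\phi_2\,G_0(P-I)G_0^{-1}+(1-\phi_2)\frac{\Pi}{z-z_0}.$$
By Eq. (10), $G_0PG_0^{-1}=I+\Pi/(z-z_0)+O(t^{-1})$ on the part of the disc where $\phi_2\ne1$. The matrices $\mathcal P^{\pm1}$ are uniformly bounded.

The matrix $E=Y(\infty)^{-1}Y\mathcal P^{-1}$ is bounded and tends to $I$. It satisfies $\bar\partial E=E\mathcal E$, with $\mathcal E=(\mathcal PW-\bar\partial\mathcal P)\mathcal P^{-1}$. Eqs. (18), (25) and the estimates above give
$$|\mathcal E|\le C(1+|\ln\varrho|)e^{-ct\varrho^2}+C\langle z\rangle^{-3}e^{-ct|hp|}\,\mathbf 1_{|h|\le C|p|}+Ct^{-1}\mathbf 1_{|z|\le C},$$
where $p$ is extended evenly in $h$. The integral of the middle term is at most
$$C\int\langle p\rangle^{-3}\min\Big(|p|,\frac1{t|p|}\Big)dp=O(t^{-1}\ln t).$$
Hence $\|\mathcal E\|_{L^1}=O(t^{-1}\ln t)$ and $\|\mathcal E\|_{L^4}=O(1)$. By Hölder's inequality,
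$$\sup_z\iint\frac{|\mathcal E(\varsigma)|}{|\varsigma-z|}\,d^2\varsigma\to0.$$

The point $z_0$ is removable because $E$ is bounded. Liouville's theorem gives
$$E(z)=I-\frac1\pi\iint\frac{E(\varsigma)\mathcal E(\varsigma)}{\varsigma-z}\,d^2\varsigma .$$
Thus $\|E\|_\infty\le2$ for large $t$. Since $\mathcal E$ vanishes in fixed neighborhoods of $0$ and the $z_j$, the $L^1$ bound gives $E=I+O(t^{-1}\ln t)$ in smaller ones. ∎

*Proof of Theorem 2.2.* The condition $Y(0)e_1=e_1$ and Lemma 6.1 give
$$Y(\infty)^{-1}e_1=e_1-\Pi e_1/z_0+O(t^{-1}\ln t).$$
A unimodular lower triangular matrix is determined by its first column. Since $\Pi=O(t^{-1/2})$ is traceless,
$$Y(\infty)=I+\frac{\Pi-\Pi_{12}\sigma_+}{z_0}+O(t^{-1}\ln t).$$
Therefore $Y\mathcal N^{-1}=I+O(t^{-1}\ln t)$ near each $z_j$.

The matrix $\Pi$ has imaginary diagonal, and $\Pi_{21}=\varepsilon z_0\overline{\Pi_{12}}$. The definition of $q^c$ then yields
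$$q^c=B+\frac{2B\,\Pi_{11}}{z_0}+2i\Pi_{12}+O(t^{-1}\ln t).$$
With $k_0=k(z_0)$,
$$\Pi_{11}=-\frac{i\varepsilon z_0}{2k_0}(\omega\bar B+\bar\omega B),\qquad\Pi_{12}=\frac{z_0+k_0}{2k_0}\,\omega+\frac{\varepsilon z_0B^2}{2k_0(z_0+k_0)}\,\bar\omega .$$
Using $z_0-\rho=k_0^2/z_0$, one finds $q^c=B+w+O(t^{-1}\ln t)$.

Insert these estimates in Eq. (26). Multiplication by $Y\mathcal N^{-1}$ moves every admissible subspace by $O(t^{-1}\ln t)$, whatever the size of the germs $\varphi_j$. Lemma 2.2 now gives Eq. (9). The value of $|\omega|$ follows from $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$. ∎

*Proof of Corollary 2.1.* For $n=1$, the equation $\mathcal D(B;\varphi)=B$ means $g_*=-B\,\mathrm{Im}f_*$. This says that $D$ is $I$ plus a real combination of $zI$ and $U_B$. It holds exactly when $\varphi(z_1)$ is an eigenvector of $U_B$, the two matrices being $(1+c_1z)I\pm d_1U_B$.

By Eq. (11), the two components of $G^{-1}\mathcal N^{-1}\varphi_1$ at $z_1$ have a ratio of modulus $\asymp e^{-2\,\mathrm{Im}\,\Theta(z_1)}$. Lemma 2.2 gives the upper bound in (A), and compactness gives the lower bound. Eq. (19) gives the velocity.

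In (B), $J_{q_0}=0$ on the tail. Expanding $k=z-\rho/2-\rho^2/(8z)+O(\rho^3)$ gives
$$\Theta(z)=zx+2z^2t-\frac12\int_X^y\rho_{q_0}+\frac34\rho^2t-\frac1{8z}\int_X^y\rho_{q_0}^2+O\Big(1+\int_X^y|\rho_{q_0}|^3\Big).$$
Take imaginary and real parts at $z_1$, and use $y/t\to\xi_*$. By Eqs. (7) and (11), the carrier phase differs from $-2\,\mathrm{Re}\,\Theta(z_1)$ by a bounded amount. ∎

## 7. Asymptotics as $t\to-\infty$

If $q$ solves Eq. (3), then so does $\overline{q(-x,-t)}$, and this map preserves $\mathcal V$ and $A$.

**Corollary 7.1.** *Suppose that the datum $\overline{q_0(-x)}$ satisfies (H), and let $q_{\rm as}$ be the main term of Eq. (9) for that datum. Then, as $t\to-\infty$ with $(-x,-t)$ in the corresponding window,*
$$q(x,t)=\overline{q_{\rm as}(-x,-t)}+O\big(|t|^{-1}\ln|t|\big).$$
*The substitution of Theorem 2.3 gives the corresponding result for the MNLSE.*

*Proof.* Apply Theorem 2.2 to $\overline{q(-x,-t)}$. ∎
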